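\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\La}{\Lambda_\kappa}
\newcommand{\Ln}{\Lambda_0}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Optimal equivalence of Sobolev norms]{The optimal range for the equivalence of Sobolev norms for Kolmogorov operators with scaling-critical drift}
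\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the $L^p$-Sobolev spaces generated by powers of $(-\Delta)^{\alpha/2}+\kappa|x|^{-\alpha}x\cdot\nabla$ coincide with the ordinary ones. For each of the two norm inequalities on test functions we also give a necessary and sufficient condition. This removes the restriction $\alpha s<\alpha-1$ and the heat kernel hypothesis from a theorem of Bui, Duong, and Merz, and enlarges the ranges of all other parameters. In particular, we treat all $\alpha\in(0,2]$ and, for $\alpha<2$, all real $\kappa$. The proof computes the complex powers of the operator from a difference equation for their Mellin symbols.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

We study the Kolmogorov operator
\begin{equation}\label{eq:op}
\La:=(-\Delta)^{\alpha/2}+\frac{\kappa}{|x|^\alpha}\,x\cdot\nabla\qquad\text{on }\R^d,
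\end{equation}
where $\alpha\in(0,2]$ and $\kappa\in\R$. It describes Brownian motion or an isotropic stable process under a radial drift, which attracts towards the origin if $\kappa>0$ and repels if $\kappa<0$. The two terms have the same homogeneity, so the drift is not negligible on any length scale. We ask when the norms $\|\La^sf\|_p$ and $\|\Ln^sf\|_p$ are nevertheless comparable.

For the Hardy operator $(-\Delta)^{\alpha/2}+\kappa|x|^{-\alpha}$, such comparisons were obtained in \cite{KMVZZ,FMS,Merz,BD}. The operator \eqref{eq:op} was treated by Bui, Duong, and Merz \cite[Theorem~1.2]{BDM}. In terms of the parameter $\beta$ from \eqref{eq:beta} below, they assume
\begin{equation}\label{eq:old}
1<\alpha\le2,\quad \alpha<\frac{d+2}{2},\quad \beta>\frac{d+\alpha}2,\quad 0<s\le1,\quad
\alpha s\vee(d-\beta)<\frac dp<\beta\wedge d,
\end{equation}
and, if $\alpha=2$, an upper heat kernel bound. For $f\in C_c^\infty(\R^d)$ they prove $\|\La^sf\|_p\lesssim\|\Ln^sf\|_p$. They obtain the converse inequality only for $\alpha s<\alpha-1$, and leave open whether this restriction is needed. We show that it is not, and we find the exact range of both inequalities.

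\subsection{Main results}

Put $M:=\alpha$ if $\alpha<2$ and $M:=\infty$ if $\alpha=2$. Throughout the paper,
\[
d\in\N,\qquad\alpha\in(0,2],\qquad(d,\alpha)\ne(1,2),\qquad\text{and}\quad\kappa<d\ \text{ if }\alpha=2 .
\]
Let $Y=Y(x/|x|)$ be a spherical harmonic of degree $\ell\in\N_0$; for $d=1$ only $\ell\in\{0,1\}$ occur. For $x\neq0$ and $-d<\re z<\alpha$ one has $\Ln(|x|^zY)=m_\ell(z)|x|^{z-\alpha}Y$, see, e.g., \cite{DKK}, where
\[
m_\ell(z):=2^\alpha\,\frac{\Gamma(\frac{d+\ell+z}2)\,\Gamma(\frac{\alpha+\ell-z}2)}{\Gamma(\frac{d+\ell+z-\alpha}2)\,\Gamma(\frac{\ell-z}2)} .
\]
Hence $\La(|x|^zY)=\lambda_\ell(z)|x|^{z-\alpha}Y$ with
\[
\lambda_\ell(z):=m_\ell(z)+\kappa z=z\,(\kappa-\Phi_\ell(z)),\qquad \Phi_\ell(z):=-m_\ell(z)/z .
\]
Our conditions involve the zeros of $\lambda_\ell$. By Lemma~\ref{lem:roots}, there is a unique
\begin{equation}\label{eq:beta}
\beta=\beta_0\in(0,d+M)\quad\text{with}\quad\Phi_0(\alpha-\beta)=\kappa .
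\end{equation}
This is the parameter used in \cite{KSS,BDM}. For $\ell\ge1$ there are unique
\[
\sigma_\ell\in(0,\ell+M),\quad\beta_\ell\in(\alpha,d+\ell+M)\quad\text{with}\quad\Phi_\ell(\sigma_\ell)=\Phi_\ell(\alpha-\beta_\ell)=\kappa .
\]
The most important of these numbers is
\[
\sigma:=\sigma_1 .
\]
If $\kappa>0$, then $\beta<d$ and $\sigma>1$. If $\kappa<0$, then $\beta>d$ and $0<\sigma<1$. For $\alpha=2$ we have $\beta=d-\kappa$, and $\sigma$ is the positive root of $\sigma^2+(\beta-2)\sigma=d-1$.

For $1\vee d/\beta<p<\infty$, the expression \eqref{eq:op} has a canonical sectorial realization in $L^p=L^p(\R^d)$. It is described in Theorem~\ref{thm:real} and agrees with the one used in \cite{BDM}, see Remark~\ref{rem:same}. We write $\dom_p(\La^s)$ for the domain of its $s$-th power, and $H^{\alpha s,p}=\dom_p(\Ln^s)$ for the Bessel potential space.

\begin{theorem}[Equivalence of Sobolev spaces]\label{thm:main}
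Let $\kappa\ne0$, $1\vee d/\beta<p<\infty$, and $s>0$.
\begin{enumerate}
\item Assume $\alpha s<\alpha+d/p$, which is automatic for $s\le1$. Then $\dom_p(\La^s)\subseteq H^{\alpha s,p}$ if and only if $\alpha s<\sigma+d/p$. In this case
\begin{equation}\label{eq:one}
\|\Ln^sf\|_p\lesssim\|\La^sf\|_p
\end{equation}
for all $f\in\dom_p(\La^s)$.
\item We have $H^{\alpha s,p}\subseteq\dom_p(\La^s)$ if and only if $\alpha\ge1$ and $\alpha s<1+d/p$. In this case
\begin{equation}\label{eq:two}
\|\La^sf\|_p\lesssim\|\Ln^sf\|_p
\end{equation}
for all $f\in H^{\alpha s,p}$.
\end{enumerate}
Consequently, for every $s>0$,
\[
\dom_p(\La^s)=H^{\alpha s,p}\quad\Longleftrightarrow\quad\alpha\ge1\ \text{ and }\ \alpha s<\min\{1,\sigma\}+\frac dp ,
\]
and then $\|\La^sf\|_p\sim\|\Ln^sf\|_p$ on this space.
\end{theorem}

In \cite{BDM} the inequalities are stated for test functions. In that form they make sense for all $p\in(1,\infty)$, and they can hold even when the corresponding inclusion fails. Let $s\le1$ and $\beta>\alpha s-1$, and choose $p_0<\infty$ with $\alpha s-1<d/p_0<\beta\wedge d$. Then $C_c^\infty(\R^d)\subseteq\dom_{p_0}(\La^s)$, and the function $\La^sf$ does not depend on $p_0$, see Section~\ref{s:test}. Its $L^p$-norm may be infinite. If $\beta\le\alpha s-1$, then by \eqref{eq:D} below there is no $p_0$ for which $\dom_{p_0}(\La^s)$ contains all test functions. Define
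\[
\cE_s:=\{\alpha s-\sigma_\ell:\ell\ge1\}\cup
\begin{cases}
\{\beta_\ell+k\alpha:\ \ell,k\in\N_0\}&\text{if }s<1,\\
\{\beta_\ell:\ \ell\in\N_0\}&\text{if }s=1.
\end{cases}
\]
Only finitely many points of $\cE_s$ lie in $(0,d)$.

\begin{theorem}[Inequalities for test functions]\label{thm:test}
Let $\kappa\ne0$, $s\in(0,1]$, $\beta>\alpha s-1$, and $1<p<\infty$.
\begin{enumerate}
\item Inequality \eqref{eq:one} holds for all $f\in C_c^\infty(\R^d)$ if and only if $d/p\notin\cE_s$.
\item Inequality \eqref{eq:two} holds for all $f\in C_c^\infty(\R^d)$ if and only if $\alpha\ge1$, $d/p>\alpha s-1$, and, in case $s<1$, also $d/p<\beta+\alpha s$.
\end{enumerate}
\end{theorem}

We write $\wedge$ and $\vee$ for minimum and maximum. The constants in $\lesssim$ and $\sim$ may depend on $d,\alpha,\kappa,s,p$, and on the weight exponent $a$ introduced next.

\subsection{Proof of Theorem~\ref{thm:main}}

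The proof rests on three statements. The first one defines the operator. For $a\in\R$ let
\[
X_a^p:=L^p(\R^d,|x|^{-ap-d}\,dx),\qquad\text{so that}\quad L^p=X^p_{-d/p}.
\]
Let $\cD$ be the space of those $f\in C_c^\infty(\R^d)$ that are constant near the origin. Put $\theta:=0$ if $\alpha>1$, $\theta:=\arctan|\kappa|$ if $\alpha=1$, and $\theta:=\pi/2$ if $\alpha<1$.

\begin{theorem}[Realization of $\La$]\label{thm:real}
For $1<p<\infty$ and $-\beta<a<0$ there are injective sectorial operators $A=A_{a,p}$ in $X_a^p$ with the following properties.
\begin{enumerate}
\item We have $\|A^{it}\|\lesssim_\epsilon e^{(\theta+\epsilon)|t|}$ for all $\epsilon>0$, so the angle of $A$ is at most $\theta$. In particular, $-A$ generates a bounded holomorphic semigroup if $\alpha\ge1$. The resolvents $(1+A_{a,p})^{-1}$ agree on the intersections of the spaces $X^p_a$.
\item We have $\cD\subseteq\dom A$, and $A$ acts on $\cD$ by \eqref{eq:op}. If $a=-d/p<1-\alpha$, the same holds for $C_c^\infty(\R^d)$.
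\item If $a+\alpha<\sigma$, then $\cD$ is a core for $A$. If $a+\alpha<0$, then so is $C_c^\infty(\R^d\setminus\{0\})$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:roots} we have $\sigma>\alpha-\beta$. Thus (3) always applies to some $a$, and the theorem determines the operators uniquely. The realization of $\La$ in $L^p$ is $A_{-d/p,p}$.

After a Mellin transform in $|x|$, the operator $\La$ becomes a shift by $\alpha$ with weight $\lambda_\ell$. To compare it with $\Ln$, we solve
\begin{equation}\label{eq:diff}
w_\ell(z)=q_\ell(z)\,w_\ell(z-\alpha),\qquad q_\ell:=\frac{\lambda_\ell}{m_\ell}=1-\frac\kappa{\Phi_\ell}.
\end{equation}
A particular meromorphic solution $w_\ell$ is constructed in Lemma~\ref{lem:w}. It will turn out that $\La^s\Ln^{-s}$ is the Mellin multiplier $w_\ell(z+\alpha s)/w_\ell(z)$. So we need to know the zeros and poles of $w_\ell$, all of which are real.

\begin{proposition}\label{prop:div}
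Let $\kappa\neq0$. The zeros and poles of $w_\ell$ in $(-d,\alpha)$ are simple, and they are those of the following points that lie in this interval:
\begin{enumerate}
\item a zero at $\sigma_\ell$, if $\ell\ge1$;
\item poles at $-\beta_\ell-k\alpha$ for $k\in\N_0$, and a pole at $1$ if $\ell=1$.
\end{enumerate}
The function $w_1$ has a pole at $1$ also when $\alpha=1$.
\end{proposition}

\begin{theorem}[Comparison criterion]\label{thm:crit}
Let $\kappa\ne0$, $1\vee d/\beta<p<\infty$, $s>0$, and $a=-d/p$.
\begin{enumerate}
\item If no $w_\ell$ has a zero in $[a,a+\alpha s]$, then $\dom_p(\La^s)\subseteq H^{\alpha s,p}$ and \eqref{eq:one} holds on $\dom_p(\La^s)$. Otherwise there is $f\in\bigcap_n\dom_p(\La^n)$ with $f\notin H^{\alpha s,p}$.
\item If $\alpha\ge1$ and no $w_\ell$ has a pole in $[a,a+\alpha s]$, then $H^{\alpha s,p}\subseteq\dom_p(\La^s)$ and \eqref{eq:two} holds on $H^{\alpha s,p}$. Otherwise this inclusion fails.
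\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $-(\beta\wedge d)<a=-d/p<0$. By Lemma~\ref{lem:roots}, $\beta_\ell\ge\beta$ and $\sigma_\ell\ge\sigma\wedge\alpha$. Now apply Proposition~\ref{prop:div}. If $a+\alpha s<\alpha$, then $[a,a+\alpha s]$ contains a zero of some $w_\ell$ exactly when $a+\alpha s\ge\sigma$. If $\alpha\ge1$, then it contains a pole of some $w_\ell$ exactly when $a+\alpha s\ge1$. Hence (1) and (2) follow from Theorem~\ref{thm:crit}. The conditions in (2) imply the assumption in (1), which gives the last assertion.
\end{proof}

\subsection{Discussion of the results}

\subsubsection{Comparison with earlier results}

In the range \eqref{eq:old} we have $\alpha s<d/p$, so Theorem~\ref{thm:main} gives the full equivalence there, and no heat kernel hypothesis is needed. The condition $\alpha s<d/p$ is relaxed by $\min\{1,\sigma\}$, and this amount is optimal. The conditions $d/p>d-\beta$, $\alpha<(d+2)/2$, and $s\le1$ disappear. The condition $\beta>(d+\alpha)/2$ becomes $\beta>0$, and $\alpha=1$ is included. For $\alpha<1$ only \eqref{eq:one} survives.

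The proof in \cite{BDM} uses the heat kernel bounds of Kinzebulatov, Sem\"enov, and Szczypkowski \cite{KSS,KS23}, which lie within the range $\beta>\alpha$. The borderline $\beta=\alpha$ is studied on the torus in \cite{Kin}. It is suggested in \cite{BDM} that gradient bounds for the heat kernel could remove the restriction $\alpha s<\alpha-1$. We use no kernel bounds, and Corollary~\ref{cor:grad} shows that the gradient bound in question is false for all $\kappa<0$.

For $\alpha=2$ and $s=1$, Rellich inequalities that hold outside a discrete set of exponents are due to Metafune, Sobajima, and Spina \cite{MSS}, and generation and domains in $L^p$ are studied in \cite{MOSS}. We claim no novelty in that special case. The role of $\sigma$ is analogous to that of the first nonradial exponent for Riesz transforms on cones \cite{Li}.

We do not treat the endpoints $p=1,\infty$, nor the two local cases excluded by our standing assumptions. For $\alpha<1$ we prove that $\La$ is sectorial, but not that it generates a semigroup.

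\subsubsection{Sources of the method}

The use of the Mellin transform for homogeneous operators is classical, see, e.g., \cite{Herbst,BDG}. Intertwining self-similar Markov generators by solving a difference equation such as \eqref{eq:diff} is an idea of Patie and Savov \cite{PSav} and Patie and Sarkar \cite{PSar}. Integral solutions like \eqref{eq:h} appear in \cite{Rui}. The interlacing argument in Lemma~\ref{lem:roots} is familiar from meromorphic L\'evy processes \cite{KKP}. To these ideas we add estimates that are uniform in $\ell$. They concern the logarithmic derivative of $w_\ell$, since $w_\ell$ itself need not be a bounded multiplier.

\subsection*{Organization}
Section~\ref{s:symbol} constructs $w_\ell$ and proves Proposition~\ref{prop:div}. Theorems~\ref{thm:real}, \ref{thm:crit}, and~\ref{thm:test} are proved in Sections~\ref{s:real}, \ref{s:crit}, and~\ref{s:test}. Section~\ref{s:appl} contains applications, and Appendix~\ref{a:mult} proves a multiplier lemma.

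\section{Estimates involving the symbol of $\La$}\label{s:symbol}

For an interval $I$ we write $S(I):=\{z\in\C:\re z\in I\}$. We always put $\tau:=\im z$.

\subsection{Location of the zeros}

\begin{lemma}\label{lem:roots}
Let $\ell\in\N_0$.
\begin{enumerate}
\item If $\im z>0$, then $\im\Phi_\ell(z)>0$. Hence the zeros and poles of $\Phi_\ell-\kappa$ are real and simple, and $\Phi_\ell$ increases strictly between its poles.
\item The numbers $\beta$, $\beta_\ell$, and $\sigma_\ell$ exist and are unique.
\item For $\ell\ge1$ we have $\beta_\ell>\beta$, $\sigma_\ell>\alpha-\beta$, and $\sigma_\ell\ge\sigma\wedge\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha=2$ we have $\Phi_\ell(z)=z+d-2-\ell(\ell+d-2)/z$, which gives (1) and (2). For $\alpha<2$, Gauss's product formula yields
\[
\Phi_\ell(z)=\lim_{n\to\infty}\,-\frac{(2n)^\alpha}{z}\prod_{k=0}^n\frac{(z+d+\ell-\alpha+2k)(z-\ell-2k)}{(z+d+\ell+2k)(z-\alpha-\ell-2k)} .
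\]
If $\ell=0$, cancel the factor $z$. Each approximant then has simple real zeros and poles, which interlace, and it behaves like $-(2n)^\alpha/z$ at infinity. So it has the form $\sum_jc_j/(x_j-z)$ with $c_j>0$ and $x_j\in\R$. Since the limit is not constant, (1) follows. The points $-d$ and $\alpha$ are consecutive poles of $\Phi_0$. For $\ell\ge1$, the points $-d-\ell$, $0$, and $\ell+\alpha$ are consecutive poles of $\Phi_\ell$. This gives (2).

(3) Let $\ell\ge1$ and $\xi=\alpha-\beta$. We claim $m_\ell(\xi)>m_0(\xi)$. For $\alpha=2$ the difference is $\ell(\ell+d-2)>0$. For $\alpha<2$, choose a real $Y$ of degree $\ell$ and a unit vector $e$ with $Y(e)=\max|Y|=1$. The singular integral formula for $\Ln$ at the point $e$ gives
\[
m_\ell(\xi)-m_0(\xi)=c_{d,\alpha}\int_{\R^d}\frac{|y|^\xi\,(1-Y(y/|y|))}{|e-y|^{d+\alpha}}\,dy>0 .
\]
Thus $\lambda_\ell(\xi)>\lambda_0(\xi)=0$. Within $(\alpha-d-\ell-M,\ell+M)$, the function $\lambda_\ell$ is positive exactly on $(\alpha-\beta_\ell,\sigma_\ell)$. This proves the first two inequalities.

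For the third one let $\ell\ge2$. If $\kappa\ge0$, then $\sigma_\ell\ge\ell\ge\alpha$, because $\Phi_\ell(\ell)=0$. If $\kappa<0$, then $0<\sigma<1$. Since $\Gamma(y+\alpha/2)/\Gamma(y)$ is positive and increasing for $y>0$, we get $m_\ell(\sigma)>m_1(\sigma)$. Hence $\lambda_\ell(\sigma)>0$ and $\sigma_\ell>\sigma$.
\end{proof}

Define the nonempty intervals
\[
J_0:=(\alpha-(\beta\wedge d),\,\alpha),\qquad
J_\ell:=\big(\alpha-(\beta_\ell\wedge(d+\ell)),\ \sigma_\ell\wedge\ell\big)\quad(\ell\ge1).
\]
Then $q_\ell=(\Phi_\ell-\kappa)/\Phi_\ell$ is finite and positive on $J_\ell$. Indeed, $\Phi_0>\kappa\vee0$ on $J_0$. For $\ell\ge1$, the interval $J_\ell$ contains no zero or pole of $q_\ell$, and it contains $0$, where $q_\ell=1$. For nonreal $z$, the number $q_\ell(z)$ is a quotient of two points of the same open half-plane, so it is not in $(-\infty,0]$. Therefore the principal logarithm
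\[
L_\ell:=\log q_\ell
\]
is holomorphic on $(\C\setminus\R)\cup J_\ell$.

\subsection{Asymptotic estimates}

The function
\[
W_\ell^0(z):=2^z\,\frac{\Gamma(\frac{d+\ell+z}2)}{\Gamma(\frac{\ell-z}2)}
\]
satisfies $W^0_\ell(z)=m_\ell(z)W_\ell^0(z-\alpha)$. It is holomorphic for $\re z>-d-\ell$, and its zeros there are the simple zeros $\ell+2k$, $k\in\N_0$. Put $h_\ell^0:=(W_\ell^0)'/W^0_\ell$.

We now also allow large real values of $\ell$. Let $Z_{R,N}$ be the set of pairs $(z,\ell)$ with $|\re z|\le R$ such that either $\ell\in[N,\infty)$, or $\ell\in\N_0$, $\ell<N$, and $|\tau|\ge N$. A family $g_\ell(z)$, holomorphic in $z$, is called \emph{slowly varying} if for every $R$ there is $N$ such that
\begin{equation}\label{eq:slow}
|\partial_\tau^j\partial_\ell^kg_\ell(z)|\lesssim_{R,j,k}(1+|\tau|)^{-j}(1+\ell)^{-k}\quad\text{on }Z_{R,N},\qquad j+k\ge1 .
\end{equation}
Here and below, $k=0$ is understood when $\ell<N$. We will often use
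\begin{equation}\label{eq:peetre}
(1+|\tau+v|)^{-1}\le(1+|\tau|)^{-1}(1+|v|).
\end{equation}
Set
\[
\rho:=(\tau^2+\ell^2)^{1/2},\qquad e_\ell(\tau):=1+i\kappa\tau\rho^{-\alpha}.
\]

\begin{lemma}\label{lem:asym}
The families $L_\ell$ and $h^0_\ell$ are slowly varying. As $\rho\to\infty$, uniformly for $|\re z|\le R$,
\[
L_\ell(z)=\log e_\ell(\tau)+o(1),\qquad h_\ell^0(z)=\log\rho+o(1).
\]
\end{lemma}

\begin{proof}
Let $\delta\ge0$ be small and $\rho$ large. Consider complex $z',\ell'$ with $|z'-z|\le\delta(1+|\tau|)$ and $|\ell'-\ell|\le\delta(1+\ell)$. For bounded $c$ we have $\ell'\pm z'+c=(\ell\pm i\tau)(1+O(\delta+\rho^{-1}))$. Hence Stirling's formula gives
\[
m_{\ell'}(z')=\rho^\alpha\big(1+O(\delta+\rho^{-1})\big),\qquad h^0_{\ell'}(z')=\log\rho+O(\delta+\rho^{-1}).
\]
Moreover $z'=i\tau(1+O(\delta))+O(1)$ and $|e_\ell(\tau)|\ge1\vee|\kappa\tau|\rho^{-\alpha}$. Therefore
\[
q_{\ell'}(z')=1+\frac{\kappa z'}{m_{\ell'}(z')}=e_\ell(\tau)\big(1+O(\delta+\rho^{-1}+\rho^{-\alpha})\big).
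\]
Since $\re e_\ell=1$, the principal logarithm of $q_{\ell'}(z')$ is holomorphic on our polydisc and equals $\log e_\ell(\tau)+O(\delta+\rho^{-1}+\rho^{-\alpha})$. Cauchy's estimates with a fixed $\delta>0$ give \eqref{eq:slow}, and $\delta=0$ gives the asymptotics.
\end{proof}

In particular, $J_\ell$ contains any given compact interval once $\ell$ is large. Hence $\sigma_\ell,\beta_\ell\to\infty$, and $\cE_s\cap(0,d)$ is finite.

\subsection{Solution of the difference equation}

Put $I_\ell:=(\inf J_\ell-\alpha,\ \sup J_\ell)$.

\begin{lemma}\label{lem:w}
Equation \eqref{eq:diff} has a meromorphic solution $w_\ell$ on $\C$ whose zeros and poles lie in $\R\setminus I_\ell$. The functions $h_\ell:=w_\ell'/w_\ell$ extend to a slowly varying family, and on $Z_{R,N}$
\begin{equation}\label{eq:hasym}
\alpha h_\ell(z)=\log e_\ell(\tau)+O(1).
\end{equation}
The error tends to zero as $|\tau|\to\infty$, uniformly in $\ell$. For $\kappa=0$ we have $w_\ell=1$.
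\end{lemma}

\begin{proof}
For $z\in S(I_\ell)$ choose $\gamma\in(0,\alpha)$ with $\re z+\gamma\in J_\ell$, and define
\begin{equation}\label{eq:h}
h_\ell(z):=\frac1{2\pi i}\int_{\re\zeta=\re z+\gamma}\frac{(\pi/\alpha)^2L_\ell(\zeta)}{\sin^2(\pi(\zeta-z)/\alpha)}\,d\zeta
=\int_\R k_\gamma(v)L_\ell(z+\gamma+iv)\,dv .
\end{equation}
The kernel $k_\gamma(v)=\frac{\pi}{2\alpha^2}\sin^{-2}(\pi(\gamma+iv)/\alpha)$ decays exponentially and has integral $1/\alpha$, while $L_\ell$ grows at most logarithmically. By Cauchy's theorem, $h_\ell$ is independent of $\gamma$ and holomorphic in $S(I_\ell)$. For large real $\ell$ we use the same formula with $\gamma=\alpha/2$.

If $z\in S(J_\ell)$, the integrals for $h_\ell(z)$ and $h_\ell(z-\alpha)$ have the same integrand. Their contours pass to the right and to the left of its double pole $\zeta=z$. Hence
\begin{equation}\label{eq:hdiff}
h_\ell(z)-h_\ell(z-\alpha)=L_\ell'(z).
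\end{equation}
By Lemma~\ref{lem:asym} and \eqref{eq:peetre}, differentiation under the integral gives \eqref{eq:slow} for $h_\ell$, and
\begin{equation}\label{eq:hL}
\alpha h_\ell(z)-L_\ell(z+\gamma)=\alpha\int_\R k_\gamma(v)\big(L_\ell(z+\gamma+iv)-L_\ell(z+\gamma)\big)dv=O\big((1+|\tau|)^{-1}\big).
\end{equation}
These bounds hold uniformly for $|\re z|\le R$ and large $\ell$. For each of the remaining integers $\ell$ they hold locally uniformly in $\re z\in I_\ell$.

By \eqref{eq:hdiff}, the function $\int_{z-\alpha}^zh_\ell-L_\ell(z)$ is constant on $S(J_\ell)$. By \eqref{eq:hL} and \eqref{eq:slow} it tends to zero as $\tau\to\infty$, so it vanishes. Thus $w_\ell(z):=\exp\int_0^zh_\ell$ is holomorphic and zero-free in $S(I_\ell)$, and satisfies \eqref{eq:diff} in $S(J_\ell)$.

Extend $w_\ell$ to $\C$ by \eqref{eq:diff}. Its zeros and poles are real because those of $q_\ell$ are. Identity \eqref{eq:hdiff} then holds for all nonreal $z$. Since $L_\ell'=O(|\tau|^{-1})$ with the corresponding derivative bounds, finitely many applications of it extend the estimates to $|\re z|\le R$. Finally, \eqref{eq:hasym} follows from \eqref{eq:hL} and Lemma~\ref{lem:asym}.
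\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:div}]
None of the listed points lies in $I_\ell$, where $w_\ell$ has no zeros or poles.

Let $-d<\xi\le\inf I_\ell$, and let $n$ be minimal with $\xi+n\alpha\in I_\ell$. Then
\[
w_\ell(\xi)=w_\ell(\xi+n\alpha)\Big/\prod_{k=1}^nq_\ell(\xi+k\alpha).
\]
The points $\xi+k\alpha$ lie in $(\alpha-d,\inf J_\ell]$. There $q_\ell$ has no pole, and its only zero is the simple zero $\alpha-\beta_\ell=\inf J_\ell$. This gives the poles $-\beta_\ell-k\alpha$.

To the right of $I_0$ there is nothing to prove, since $\sup I_0=\alpha$. Let $\ell\ge1$ and $0<\xi\le\alpha$. Then $\xi-\alpha\in I_\ell$, so by \eqref{eq:diff} the functions $w_\ell$ and $q_\ell$ have the same order at $\xi$. In $(0,\ell+M)$, the function $q_\ell$ has only the simple zero $\sigma_\ell$ and the simple pole $\ell$.
\end{proof}

Now put
\[
W_\ell:=w_\ell W_\ell^0,\qquad\text{so that}\qquad W_\ell(z)=\lambda_\ell(z)W_\ell(z-\alpha).
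\]

\begin{lemma}\label{lem:W}
The functions $W_\ell$ are holomorphic in $S((-\beta,\alpha))$. They have no zeros in $S((-\beta,\sigma\wedge\alpha))$, except for a simple zero of $W_0$ at $0$.
\end{lemma}

\begin{proof}
Let $\ell\ge1$. Then $W_\ell$ is holomorphic and zero-free in $S(I_\ell)$, a strip of width larger than $\alpha$. The same is true of $\lambda_\ell$ in $S((\alpha-\beta_\ell,\sigma_\ell))$. By the functional equation, $W_\ell$ is holomorphic and zero-free in $S((-\beta_\ell,\sigma_\ell))$. As $\beta_\ell>\alpha$, one more step shows that it is holomorphic up to $\re z<\alpha$. Now use Lemma~\ref{lem:roots}(3).

For $\ell=0$, the function $W_0(z)/z$ is holomorphic and zero-free in $S(I_0)$. So is $\kappa-\Phi_0$ in $S((\alpha-\beta,\alpha))$. The identity $W_0(z)/z=(\kappa-\Phi_0(z))W_0(z-\alpha)$ extends this property of $W_0(z)/z$ to $S((-\beta,\alpha))$.
\end{proof}

We abbreviate, for $u\in\C$,
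\[
B_{u,\ell}(z):=\frac{W_\ell(z+\alpha u)}{W_\ell(z)},\qquad
B^0_{u,\ell}(z):=\frac{W^0_\ell(z+\alpha u)}{W^0_\ell(z)},\qquad
\mu_{u,\ell}(z):=\frac{w_\ell(z+\alpha u)}{w_\ell(z)},
\]
so that $B_{u,\ell}=\mu_{u,\ell}B^0_{u,\ell}$. Fix $\ell$ and let $|\tau|\to\infty$. By Lemmas~\ref{lem:asym} and~\ref{lem:w}, these three functions grow at most polynomially, and $W_\ell^{\pm1}$ grows at most exponentially. The bounds are locally uniform in $\re z$ and $u$.

\section{Construction of the operator (Theorem~\ref{thm:real})}\label{s:real}

\subsection{Mellin multipliers}

Write $x=r\omega$ and $r=e^y$. The map $f\mapsto e^{-ay}f(e^y\omega)$ is an isometry from $X_a^p$ onto $L^p(\R\times\mathbb S^{d-1})$. Let $\cS_a$ be the span of the functions $\phi(r)Y(\omega)$ for which $e^{-ay}\phi(e^y)$ is a Schwartz function. It is dense in $X_a^p$. For such $\phi$,
\[
F(z)=\int_0^\infty\phi(r)r^{-z}\frac{dr}r\quad(\re z=a),\qquad
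\phi(r)=\cM_a^{-1}[F](r):=\frac1{2\pi i}\int_{\re z=a}F(z)r^z\,dz .
\]
Given functions $\nu_\ell$ on the line $\re z=a$, we define $\Op_a[\nu](\phi Y):=\cM_a^{-1}[\nu_\ell F]\,Y$, where $\ell$ is the degree of $Y$. The following Marcinkiewicz-type lemma is proved in Appendix~\ref{a:mult}.

\begin{lemma}\label{lem:mult}
Let $1<p<\infty$ and $N\in\N$. Assume that $\nu_\ell(a+i\tau)$ is smooth, and that
\[
|\partial_\tau^j\partial_\ell^k\nu_\ell(a+i\tau)|\le K(1+|\tau|)^{-j}(1+\ell)^{-k},\qquad0\le j,k\le d+2,\quad\tau\in\R,
\]
for real $\ell\ge N$ and, with $k=0$, for the integers $0\le\ell<N$. Then $\|\Op_a[\nu]\|_{X_a^p\to X^p_a}\lesssim_NK$.
\end{lemma}

Let $\cR$ be the class of meromorphic functions on $\C$ that have only real poles and decay faster than any power as $|\tau|\to\infty$, locally uniformly in $\re z$. Let $F\in\cR$ have no pole at $a$. Then $\cM_a^{-1}[F]Y\in\cS_a$, and for $b\in\R$
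\begin{equation}\label{eq:shift}
\cM_a^{-1}[F]\,Y\in X_b^p\iff F\text{ has no pole in the closed interval between $a$ and $b$}.
\end{equation}
If there is no such pole, then $\cM_a^{-1}[F]=\cM_b^{-1}[F]$ by Cauchy's theorem. Otherwise let $z_0$ be the one closest to $a$, and move the contour past it. We find that $\cM_a^{-1}[F]\sim r^{z_0}P(\log r)$ with a polynomial $P\ne0$, as $r\to0$ if $z_0>a$ and as $r\to\infty$ if $z_0<a$. This proves \eqref{eq:shift}.

\subsection{Imaginary powers}

We use two known facts. Let $X$ be an $L^p$-space with $1<p<\infty$.

\smallskip
\noindent(F1) Let $U$ be a $C_0$-group on $X$ with $\|U(t)\|\lesssim_\epsilon e^{(\theta+\epsilon)|t|}$ for all $\epsilon>0$, where $\theta<\pi$. Then there is a unique injective sectorial operator $A$, with dense domain and range, such that $A^{it}=U(t)$. Its angle is at most $\theta$, and
\begin{equation}\label{eq:res}
(1+A)^{-1}f=\frac f2-\frac1{2i}\,\mathrm{p.v.}\!\int_\R\frac{U(t)f}{\sinh\pi t}\,dt .
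\end{equation}
This is Monniaux's theorem \cite{Mon}, combined with \cite{PrSo}; see also \cite[Chapter~4]{Haase}.

\smallskip
\noindent(F2) For such $A$ and $s>0$, we have $f\in\dom A^s$ if and only if $it\mapsto A^{it}f$ has a continuous extension to $\{0\le\re u\le s\}$ that is holomorphic in the interior. The extension is $u\mapsto A^uf$. See \cite{CZ,Mon}.

\smallskip
\begin{proof}[Proof of Theorem~\ref{thm:real}(1)]
Define
\[
U(t):=\Op_a[B_{it}]\,|x|^{-i\alpha t}\quad\text{on }\cS_a .
\]
This operator replaces $W_\ell F$ by $(W_\ell F)(\cdot+i\alpha t)$. Thus $U$ is a group on $\cS_a$, and it is continuous in $t$.

Let $H_\ell:=h_\ell+h_\ell^0=W_\ell'/W_\ell$. By Lemma~\ref{lem:W}, $H_\ell$ has no pole on the line $\re z=a$, so \eqref{eq:slow} holds on that entire line. By Lemmas~\ref{lem:asym} and~\ref{lem:w}, $\im H_\ell$ is bounded there. Since $|\arg e_\ell(\tau)|\le\arctan(|\kappa||\tau|^{1-\alpha})$, we also have $\alpha|\im H_\ell|\le\theta+\epsilon$ for $|\tau|\ge T_\epsilon$. Both bounds are uniform in $\ell$. From
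\[
B_{it,\ell}(z)=\exp\Big(i\int_0^{\alpha t}H_\ell(z+iv)\,dv\Big)
\]
we obtain $|B_{it,\ell}|\lesssim_\epsilon e^{(\theta+\epsilon)|t|}$. By \eqref{eq:slow} and \eqref{eq:peetre}, the derivatives $\partial_\tau^j\partial_\ell^k$ of the exponent are bounded by a multiple of $(1+|t|)^{j+1}(1+|\tau|)^{-j}(1+\ell)^{-k}$ for $j+k\ge1$. Lemma~\ref{lem:mult} therefore gives $\|U(t)\|\lesssim_\epsilon e^{(\theta+2\epsilon)|t|}$. So $U$ extends to a $C_0$-group on $X_a^p$, and we define $A_{a,p}$ by (F1).

Let $f=\phi Y$ with $\phi\in C_c^\infty(0,\infty)$. By Lemma~\ref{lem:W} and a shift of the contour, $U(t)f$ does not depend on $a\in(-\beta,0)$. Such functions span a dense subspace of the intersection of any two of our spaces. Hence the groups agree on intersections, and by \eqref{eq:res} so do the resolvents.
\end{proof}

We record three properties of this construction.

First, $U(t)$ commutes with the projection $P_Y$ onto the functions $\phi(r)Y(\omega)$. By (F2), so does $A^s$.

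Second, $U(t)\delta_c=c^{i\alpha t}\delta_cU(t)$ for the dilations $\delta_cf=f(c\,\cdot)$. Hence $A^s\delta_c=c^{\alpha s}\delta_cA^s$.

Third, let $\kappa=0$. For $-d<\re z<0$, the Fourier transform of $|x|^zY$ is $c_\ell W_\ell^0(z)|\xi|^{-d-z}Y$ with $c_\ell$ independent of $z$ \cite[Chapter~IV, Theorem~4.1]{SW}. Therefore $U(t)$ is the Fourier multiplier $|\xi|^{i\alpha t}$, and $A_{-d/p,p}$ is the usual operator $(-\Delta)^{\alpha/2}$ in $L^p$.

\subsection{Real powers}

\begin{lemma}\label{lem:dom}
Let $-\beta<a<0$ and $s>0$. Let $F\in\cR$ have no pole at $a$, and let $f=\cM_a^{-1}[F]Y$ with $Y$ of degree $\ell$. Then $f\in\dom A^s$ if and only if $W_\ell F$ has no pole in $[a,a+\alpha s]$. In this case
\[
A^sf=\cM_a^{-1}\big[B_{s,\ell}\,F(\cdot+\alpha s)\big]Y .
\]
\end{lemma}

\begin{proof}
Put $F_u(z):=(W_\ell F)(z+\alpha u)/W_\ell(z)=B_{u,\ell}(z)F(z+\alpha u)$. Suppose there is no pole. Then $u\mapsto F_u(a+i\,\cdot)$ is holomorphic near $\{0\le\re u\le s\}$ with values in the Schwartz space. Since $\cM_a^{-1}[F_{it}]Y=U(t)f$, the claim follows from (F2).

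Conversely, let $a+\alpha s_0$ with $0<s_0\le s$ be the first pole, and suppose $f\in\dom A^s$. Fix a small $\epsilon>0$. For real $u<s_0$ close to $s_0$, the function $F_u$ has no pole in $[a-\epsilon,a]$. By the first part, $A^uf=\cM_{a-\epsilon}^{-1}[F_u]Y$. As $u\uparrow s_0$, the left side converges in $X_a^p$, and the right side converges pointwise to $\cM^{-1}_{a-\epsilon}[F_{s_0}]Y$. So the latter function lies in $X_a^p$. This contradicts \eqref{eq:shift}, because $F_{s_0}$ has a pole at $a$.
\end{proof}

Let $f\in C_c^\infty(\R^d)$ and $P_Yf=\phi Y$. The Taylor series of $\phi$ at $0$ contains only the powers $r^{\ell+2k}$. Hence its Mellin transform $F$, initially defined for $\re z<0$, belongs to $\cR$ and has at most simple poles at the points $\ell+2k$. These are zeros of $W_\ell^0$. Lemma~\ref{lem:dom} with $\kappa=0$ thus gives
\begin{equation}\label{eq:G}
\Ln^sP_Yf=\cM_b^{-1}[G]\,Y\quad\text{for all }b\in(-d,0),\qquad G:=B^0_{s,\ell}\,F(\cdot+\alpha s).
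\end{equation}
From now on, $\chi\in\cD$ is a fixed nonnegative radial function that equals $1$ near the origin. Its Mellin transform has exactly one pole, a simple one at $0$.

\begin{proof}[Proof of Theorem~\ref{thm:real}(2)]
First let $f=\phi Y\in\cD$. Then $F$ is entire if $\ell\ge1$, and has at most a simple pole at $0$ if $\ell=0$. By Lemmas~\ref{lem:W} and~\ref{lem:dom}, $f\in\dom A$ and
\[
Af=\cM_a^{-1}\big[(m_\ell F)(z+\alpha)\big]Y+\kappa\,\cM_a^{-1}\big[(z+\alpha)F(z+\alpha)\big]Y .
\]
The function $(m_\ell F)(z+\alpha)$ has no pole in $(-d-M,0)$, so the first term is $\Ln f$ by \eqref{eq:G}. The second term is $\kappa|x|^{-\alpha}x\cdot\nabla f$.

For general $f\in\cD$, the partial sums $f_n$ of the expansion in spherical harmonics converge to $f$ in $C^2$. They have a common compact support and equal $f(0)$ on a common neighborhood of $0$. Hence $|\La(f_n-f)|\le o(1)\,(1+|x|)^{-d-\alpha}$, and for $\alpha=2$ these functions have a common compact support. As $-d-M<a<0$, we get $\La f_n\to\La f$ in $X_a^p$. Since $A$ is closed, $f\in\dom A$ and $Af=\La f$.

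Finally, let $f\in C_c^\infty(\R^d)$ and $a=-d/p<1-\alpha$. Put $g_n:=\chi(n\,\cdot)(f-f(0))$, so that $f-g_n\in\cD$. The functions $ng_n(\cdot/n)$ are bounded in $C^2$ and have a common compact support, and $|x|^{1-\alpha}\in L^p_{\rm loc}$. By scaling, $\|\La g_n\|_p\lesssim n^{\alpha-1-d/p}\to0$. Also $\|g_n\|_p\to0$, and closedness gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}(3)]
Let $\mathcal C$ be the span of the functions $\cM_a^{-1}[e^{z^2+cz}/W_\ell]\,Y$ with $c\in\C$. By Lemma~\ref{lem:dom}, $\mathcal C\subseteq\dom A$, and $\mathcal C$ is invariant under $U$. For each $Y$, it contains all translates in $y$ of a Schwartz function whose Fourier transform vanishes nowhere. Hence $\mathcal C$ is dense in $X_a^p$.

It follows that $\mathcal C$ is a core. Indeed, $U$ is a $C_0$-group on $\dom A$ with the graph norm. So the operators $R_n:=(n/\pi)^{1/2}\int e^{-nt^2}U(t)\,dt$ converge strongly to the identity on $\dom A$, and they map $\mathcal C$ into its closure in the graph norm. By (F2), each $R_n$ is bounded from $X_a^p$ to $\dom A$. Thus $R_nX_a^p$ lies in that closure, and therefore so does $\dom A$.

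It remains to approximate $\phi Y=\cM_a^{-1}[F]Y$ with $F=e^{z^2+cz}/W_\ell$. Since $a+\alpha<\sigma\wedge\alpha$, Lemma~\ref{lem:W} shows that $F$ has no pole in $[a,a+\alpha]$, except for a simple one at $0$ if $\ell=0$ and $a+\alpha\ge0$. In that case we remove it by subtracting a multiple of $\chi\in\cD$. Then $e^{-by}\phi(e^y)$ is a Schwartz function for $b=a$ and for $b=a+\alpha$.

Let $\phi_n(e^y):=\eta(y/n)\phi(e^y)$, where $\eta\in C_c^\infty(\R)$ equals $1$ near $0$. Then $\phi_n\to\phi$ in both Schwartz topologies. By Lemma~\ref{lem:dom}, $A$ acts on $\phi_nY$ and $\phi Y$ as $|x|^{-\alpha}\Op_{a+\alpha}[\lambda]$. On the line $\re z=a+\alpha$, the function $\lambda_\ell$ is smooth with polynomially bounded derivatives. Hence $\phi_nY\to\phi Y$ in the graph norm.
\end{proof}

\begin{remark}\label{rem:same}
Let $T_t$ be the semigroup used in \cite{BDM} and constructed in \cite{KSS,KS23,KS20}. Its kernel is bounded by a multiple of $e^{-t\Ln}(x,y)(1\wedge t^{-1/\alpha}|y|)^{\beta-d}$; for $\alpha=2$, a Gaussian version of this bound is assumed in \cite{BDM}. A Schur test with the weights $|y|^a$ and $|x|^{-a-d}$ shows that $T_t$ is bounded on $X_a^p$ for $-\beta<a<0$.

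The semigroup $T_t$ is either generated by the algebraic sum \eqref{eq:op} on $H^{\alpha,2}$ or is a strong limit of semigroups with regularized drifts. In both cases $f-T_tf=\int_0^tT_v\La f\,dv$ for $f\in C_c^\infty(\R^d\setminus\{0\})$. If $\beta>\alpha$, take $a\in(-\beta,-\alpha)$. By Theorem~\ref{thm:real}(3), the generator of $T_t$ in $X^p_a$ extends $-A_{a,p}$, and hence equals it. The case $\beta\le\alpha$ occurs in \cite{BDM} only for $d=1$. There the operator is the algebraic sum, so the same argument works with $\cD$ and $a+\alpha<\sigma$.

We note that, in the range of \cite{BDM}, Theorem~\ref{thm:main} gives $\dom_2(\La)=H^{\alpha,2}$ exactly when $\sigma>\alpha-d/2$. This fails if $\alpha>d/2$ and $\kappa$ is sufficiently negative. The generator is then a proper extension of the algebraic sum.
\end{remark}

\section{Proof of the comparison criterion (Theorem~\ref{thm:crit})}\label{s:crit}

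We first estimate $\mu_{u,\ell}$. Let $u$ range over a compact set, let $R$ be fixed, and let $N$ be large. On $Z_{R,N}$ we have
\[
\mu_{u,\ell}(z)=\exp\Big(\alpha u\int_0^1h_\ell(z+\alpha uv)\,dv\Big).
\]
Hence Lemma~\ref{lem:w} gives
\begin{equation}\label{eq:mu}
|\mu_{u,\ell}(z)|\sim|e_\ell(\tau)|^{\re u},\qquad
|\partial_\tau^j\partial_\ell^k\mu_{u,\ell}^{\pm1}|\lesssim|\mu_{u,\ell}^{\pm1}|\,(1+|\tau|)^{-j}(1+\ell)^{-k}.
\end{equation}
We always have $|e_\ell|\ge1$, and $|e_\ell|\lesssim1$ if $\alpha\ge1$. Outside $Z_{R,N}$ there remain only finitely many integers $\ell$ and a bounded range of $\tau$. For $\re u\ge0$, Lemma~\ref{lem:mult} therefore gives the following.

\begin{itemize}
\item[(M1)] If no $1/\mu_{u,\ell}$ has a pole on the line $\re z=a$, then $\Op_a[1/\mu_u]$ is bounded on $X_a^p$.
\item[(M2)] If $\alpha\ge1$ and no $\mu_{u,\ell}$ has a pole on that line, then $\Op_a[\mu_u]$ is bounded on $X_a^p$.
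\end{itemize}

The next lemma provides counterexamples.

\begin{lemma}\label{lem:conc}
Let $s>0$, $1<p<\infty$, and $1\vee d/\beta<p_0<\infty$. Let $\re z_0=-d/p$, and assume that $z_0$ is not a pole of $\mu_{s,\ell}$. Then there are $f_n\in C_c^\infty(\R^d\setminus\{0\})\cap\dom_{p_0}(\La^s)$ with
\[
\|\La^sf_n\|_p\big/\|\Ln^sf_n\|_p\longrightarrow|\mu_{s,\ell}(z_0)| .
\]
\end{lemma}

\begin{proof}
Choose a polynomial $\Pi\ne0$ such that $\Pi(z)W_\ell(z+\alpha s)$ and $\Pi(z)B_{s,\ell}(z)$ have no poles in $[-d-\alpha s,0]$. Let $0\ne\eta\in C_c^\infty(\R)$ and $E(z):=\int\eta(y)e^{-zy}dy$. Put
\[
f_n:=r^{\alpha s}\,\Pi(r\partial_r)\big[r^{z_0}\eta(n^{-1}\log r)\big]\,Y .
\]
Its Mellin transform satisfies $F_n(z+\alpha s)=\Pi(z)\,nE(n(z-z_0))$. By Lemma~\ref{lem:dom}, $f_n\in\dom_{p_0}(\La^s)$. By \eqref{eq:shift}, both $\La^sf_n$ and $\Ln^sf_n$ have the form
\[
\cM_{-d/p}^{-1}\big[g(z)\,nE(n(z-z_0))\big]Y,
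\]
with $g=\Pi B_{s,\ell}$ and $g=\Pi B^0_{s,\ell}$, respectively.

Write $g(z)=c(z-z_0)^k+\dots$ with $c\ne0$. Then $n^kg(z_0+iv/n)E(iv)\to c(iv)^kE(iv)$ in the Schwartz space. So the $L^p$-norm of the displayed function is
\[
n^{1/p-k}\big(|c|\,\|\eta^{(k)}\|_{L^p(\R)}\|Y\|_{L^p(\mathbb S^{d-1})}+o(1)\big).
\]
The quotient of the two functions $g$ is $\mu_{s,\ell}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Since $a\in I_\ell$ for all $\ell$, the functions $w_\ell^{\pm1}$ are holomorphic on the line $\re z=a$. From $B_{u,\ell}=\mu_{u,\ell}B_{u,\ell}^0$ we get
\begin{equation}\label{eq:inter}
\La^{it}=\Op_a[\mu_{it}]\,\Ln^{it},\qquad\Ln^{it}=\Op_a[1/\mu_{it}]\,\La^{it}.
\end{equation}

\emph{Sufficiency.} Suppose no $w_\ell$ has a zero in $[a,a+\alpha s]$. Then $1/\mu_{u,\ell}(z)$ is jointly holomorphic in $(u,z)$ near $0\le\re u\le s$, $\re z=a$. Hence (M1) holds locally uniformly in $u$ on this closed strip. For $g\in\cS_a$, the map $u\mapsto\Op_a[1/\mu_u]g$ is continuous on the strip and holomorphic inside. By density, the same is true for all $g\in L^p$.

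For $f\in\dom_p(\La^s)$, the map $u\mapsto\Op_a[1/\mu_u]\La^uf$ is thus continuous on the strip and holomorphic inside. By \eqref{eq:inter} it extends $it\mapsto\Ln^{it}f$. By (F2), $f\in H^{\alpha s,p}$ and
\[
\Ln^sf=\Op_a[1/\mu_s]\,\La^sf,
\]
which gives \eqref{eq:one}. Under the assumptions of (2), the same argument with (M2) gives $f\in\dom_p(\La^s)$ and $\La^sf=\Op_a[\mu_s]\Ln^sf$ for all $f\in H^{\alpha s,p}$.

\emph{Necessity.} Suppose $w_\ell$ has a zero in $[a,a+\alpha s]$. Take $F=e^{z^2}/W_\ell\in\cR$ and $f=\cM_a^{-1}[F]Y$. Then $W_\ell F$ is entire, while $W^0_\ell F=e^{z^2}/w_\ell$ has a pole in $[a,a+\alpha s]$. By Lemma~\ref{lem:dom}, $f\in\dom_p(\La^n)$ for all $n$, but $f\notin H^{\alpha s,p}$. If $w_\ell$ has a pole in $[a,a+\alpha s]$, then $F=e^{z^2}/W_\ell^0$ gives in the same way an element of $H^{\alpha s,p}\setminus\dom_p(\La^s)$.

Finally, let $\alpha<1$ and suppose $H^{\alpha s,p}\subseteq\dom_p(\La^s)$. The closed graph theorem gives $\|\La^sf\|_p\lesssim\|\Ln^sf\|_p+\|f\|_p$, and scaling removes the last term. But $|\mu_{s,0}(a+i\tau)|\sim|\tau|^{(1-\alpha)s}\to\infty$ by \eqref{eq:mu}. This contradicts Lemma~\ref{lem:conc} with $p_0=p$.
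\end{proof}

\section{Proof of the inequalities for test functions (Theorem~\ref{thm:test})}\label{s:test}

Let $\kappa\neq0$ and $s\in(0,1]$, and write $\mu_\ell:=\mu_{s,\ell}$. For $z\in(-d,0)$, both $z$ and $z+\alpha s$ lie in $(-d,\alpha)$. By Proposition~\ref{prop:div}, the zeros and poles of $\mu_\ell$ in $(-d,0)$ are those of the following points that lie in this interval:
\begin{equation}\label{eq:div}
\begin{aligned}
\text{zeros:}&\quad\sigma_\ell-\alpha s\ \ (\ell\ge1),&&-\beta_\ell-k\alpha\ \ (k\in\N_0);\\
\text{poles:}&\quad1-\alpha s\ \ (\ell=1),&&-\beta_\ell-k\alpha-\alpha s\ \ (k\in\N_0).
\end{aligned}
\end{equation}
For $s<1$ these points are distinct. For $s=1$, everything in the last column cancels except the zero $-\beta_\ell$. Thus some $\mu_\ell$ vanishes at $-d/p$ exactly when $d/p\in\cE_s$.

We also note that, for $1\vee d/\beta<p_0<\infty$,
\begin{equation}\label{eq:D}
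C_c^\infty(\R^d)\subseteq\dom_{p_0}(\La^s)\iff\alpha s-1<d/p_0 .
\end{equation}
The implication from right to left follows from Theorem~\ref{thm:main}(2) if $\alpha\ge1$, and from Theorem~\ref{thm:real}(2) if $\alpha<1$. For the converse, let $\alpha s-1\ge d/p_0$ and take $f=x_1\chi$. Its Mellin transform $F$ has a simple pole at $1$, so $W_1^0F$ is finite and nonzero at $1$. Hence $W_1F=w_1W_1^0F$ has a pole there, and $f\notin\dom_{p_0}(\La^s)$ by Lemma~\ref{lem:dom}.

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Put $a:=-d/p$ and $a_0:=-d/p_0$, so that $-\beta<a_0<1-\alpha s$. Let $f\in C_c^\infty(\R^d)$, and let $G$ be as in \eqref{eq:G}. The function $G$ has no poles in $(-d,0)$. By \eqref{eq:D} and Lemma~\ref{lem:dom},
\begin{equation}\label{eq:PY}
P_Y\La^sf=\cM_{a_0}^{-1}[\mu_\ell G]\,Y .
\end{equation}
By \eqref{eq:div}, $\mu_\ell$ has no pole between two admissible values of $a_0$. So $\La^sf$ does not depend on $p_0$. Below we use that the $P_Y$ are bounded on $L^p$ and that a function is determined by its projections.

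(1) Let $d/p\notin\cE_s$. We may assume $\La^sf\in L^p$. By \eqref{eq:shift}, we can then replace $a_0$ by $a$ in \eqref{eq:PY}. By (M1), $\Op_a[1/\mu_s]$ is bounded on $L^p$. By \eqref{eq:G}, the functions $\Ln^sf$ and $\Op_a[1/\mu_s]\La^sf$ have the same projections, so they are equal. This gives \eqref{eq:one}. If $d/p\in\cE_s$, then $\mu_\ell(a)=0$ for some $\ell$, and Lemma~\ref{lem:conc} with $z_0=a$ shows that \eqref{eq:one} fails.

(2) Under the stated conditions, no $\mu_\ell$ has a pole in the closed interval between $a_0$ and $a$. Hence $\La^sf=\Op_a[\mu_s]\Ln^sf$, and (M2) gives \eqref{eq:two}.

If $\alpha<1$, then \eqref{eq:two} fails by Lemma~\ref{lem:conc}, because $|\mu_0(a+i\tau)|\to\infty$. In the two remaining cases we find $f$ for which $\mu_\ell G$ has a pole between $a_0$ and $a$. Then $\La^sf\notin L^p$ by \eqref{eq:shift}, whereas $\Ln^sf\in L^p$.
\begin{itemize}
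\item If $a\ge1-\alpha s$, take $f=x_1\chi$. Then $G(1-\alpha s)=(W_1^0F)(1)/W^0_1(1-\alpha s)\ne0$, so $\mu_1G$ has a pole at $1-\alpha s$.
\item If $s<1$ and $a\le-\beta-\alpha s$, take $f=\chi$. Then $F(-\beta)=\int_0^\infty\chi(r)r^{\beta-1}dr>0$, and $W_0^0$ is finite and nonzero on $(-d,0)$. So $\mu_0G$ has a pole at $-\beta-\alpha s$.\qedhere
\end{itemize}
\end{proof}

\section{Applications of Theorems~\ref{thm:main} and~\ref{thm:test}}\label{s:appl}

\subsection{Riesz transforms and a Hardy inequality for the drift}

Theorem~\ref{thm:main} with $s=1/\alpha$ gives the following.

\begin{corollary}
Let $\alpha\ge1$, $\kappa\neq0$, and $1\vee d/\beta<p<\infty$. Then $\|\La^{1/\alpha}f\|_p\lesssim\|\nabla f\|_p$ for all $f\in H^{1,p}$. The Riesz transform $\nabla\La^{-1/\alpha}$ is bounded on $L^p$ if and only if $p(1-\sigma)<d$.
\end{corollary}

The next inequality appears in \cite[Proposition~C.1]{BDM} under an unproved gradient bound. By the triangle inequality it is equivalent to \eqref{eq:one} with $s=1$, so Theorem~\ref{thm:test} settles it.

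\begin{corollary}
Let $\kappa\ne0$, $\beta>\alpha-1$, and $1<p<\infty$. Then
\[
\big\||x|^{-\alpha}x\cdot\nabla f\big\|_p\lesssim\|\La f\|_p\quad\text{for all }f\in C_c^\infty(\R^d)
\]
if and only if $d/p\notin\cE_1$.
\end{corollary}

\subsection{Failure of gradient bounds for repulsive drifts}

In \cite[Appendix~B]{BDM} it is asked whether, for some $\gamma>0$,
\begin{equation}\label{eq:conj}
|\nabla_xe^{-t\La}(x,y)|\lesssim t^{-\frac{d+1}\alpha}\Big(1+\frac{|x-y|}{t^{1/\alpha}}\Big)^{-d-\gamma}\Big(1\wedge\frac{|y|}{t^{1/\alpha}}\Big)^{\beta-d}.
\end{equation}

\begin{corollary}\label{cor:grad}
Let $\alpha>1$ and $\kappa<0$. Then $\nabla e^{-t\La}$ is unbounded on $L^p$ for all $t>0$ and $d/(1-\sigma)\le p<\infty$. In particular, \eqref{eq:conj} is false.
\end{corollary}

\begin{proof}
Otherwise scaling gives $\|\nabla e^{-t\La}\|_{p\to p}\lesssim t^{-1/\alpha}$ for all $t>0$. Integrating against $e^{-t}$, we obtain $\dom_p(\La)\subseteq H^{1,p}$. But $w_1$ vanishes at $\sigma\in[-d/p,1-d/p]$, so this contradicts Theorem~\ref{thm:crit}(1) with $s=1/\alpha$. Since $\beta>d$, the bound \eqref{eq:conj} would make $\nabla e^{-t\La}$ bounded on every $L^p$.
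\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:mult}}\label{a:mult}

We work on $L^p(\R\times\mathbb S^{d-1})$. For each fixed $\ell$, Mikhlin's theorem applies in the variable $y$, and the projection onto degree $\ell$ is bounded. This settles $d=1$. For $d\ge2$ it allows us to multiply $\nu$ by a cutoff in $\ell$. So we may assume that $\nu(\tau,\ell):=\nu_\ell(a+i\tau)$ is smooth on $\R^2$ and vanishes for $\ell\le N$.

We use the multiplier theorem of Bonami and Clerc \cite{BC}, see also \cite[Theorem~3.3.1]{DX}. It implies that if $|g^{(k)}(\ell)|\le(1+\ell)^{-k}$ for $\ell\ge0$ and $0\le k\le d$, then multiplication of the component of degree $\ell$ by $g(\ell)$ is bounded on $L^p(\mathbb S^{d-1})$, with norm depending only on $d$ and $p$.

Let $1=\sum_{j\ge0}\psi_j$ be a smooth dyadic partition of unity on $\R$ with $\psi_j$ supported in $[-2^{j+1},2^{j+1}]$. Let $\tilde\psi_j$ be real dyadic cutoffs that equal $1$ on the support of $\psi_j$ and are supported in $[-3\cdot2^j,3\cdot2^j]$. Expand $\nu(\tau,\ell)\psi_j(\tau)\psi_k(\ell)$ in a Fourier series on the box $|\tau|\le2^j\pi$, $|\ell|\le2^k\pi$. This gives
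\[
\nu(\tau,\ell)=\sum_{m,n\in\mathbb Z}\ \sum_{j,k\ge0}c_{jk}^{mn}\,e^{im2^{-j}\tau}\tilde\psi_j(\tau)^2\;e^{in2^{-k}\ell}\tilde\psi_k(\ell)^2,
\]
where $|c_{jk}^{mn}|\lesssim K(1+|m|)^{-d-2}(1+|n|)^{-d-2}$ by integration by parts.

Let $P_j^m$ and $Q_k^n$ be the multipliers with symbols $e^{im2^{-j}\tau}\tilde\psi_j(\tau)$ and $e^{in2^{-k}\ell}\tilde\psi_k(\ell)$. By the theorems of Mikhlin and Bonami--Clerc,
\[
\Big\|\sum_j\pm P_j^m\Big\|_{p\to p}\lesssim1+|m|,\qquad\Big\|\sum_k\pm Q_k^n\Big\|_{p\to p}\lesssim(1+|n|)^d,
\]
uniformly in the signs. Khintchine's inequality for two independent sequences of signs then gives
\[
\Big\|\Big(\sum_{j,k}|P_j^mQ_k^nf|^2\Big)^{1/2}\Big\|_p\lesssim(1+|m|)(1+|n|)^d\|f\|_p ,
\]
and likewise with $p'$ in place of $p$. By the Cauchy--Schwarz and H\"older inequalities,
\[
|\langle\Op_a[\nu]f,g\rangle|\le\sum_{m,n}\sup_{j,k}|c_{jk}^{mn}|\int\sum_{j,k}|P_j^mQ_k^nf|\,|P_j^0Q_k^0g|\lesssim K\|f\|_p\|g\|_{p'} .
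\]
This proves the lemma.\qed

\end{document}
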